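\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Fp}{\mathbb{F}_{p}}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Stable}{\mathsf{Stable}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rD}{\overline{\Delta}}
\newcommand{\modmod}{/\!/}

\begin{document}

\title{A short proof of nilpotence detection for\\ the odd primary Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Steenrod algebra at an odd prime. Palmieri has shown that a certain normal sub-Hopf algebra $D$ detects nilpotence, that the sub-Hopf algebras of $D$ with bounded profile function already do so, and that the cohomology of $A$ is $F$-isomorphic to the invariants in the cohomology of $D$. We give a short proof of all three theorems, for $A$ and for each of its sub-Hopf algebras. It includes a proof, at every odd prime, of the unpublished result of Burklund, Levy, and Pstr\k{a}gowski on which the original argument depends.
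\end{abstract}

\subjclass{Primary 55S10; Secondary 55T15, 16T05, 20G10}

\maketitle

\section{Introduction}

The prime $p$ is odd and is fixed for the whole paper.

Write $A$ for the mod $p$ Steenrod algebra. Palmieri \cite{Pal26} has recently shown that the cohomology of $A$ is controlled, up to nilpotence, by that of a much smaller sub-Hopf algebra. Our purpose is to give a simpler proof of his three main theorems.

By \cite{Milnor}, the dual of $A$ is $A^{\vee}=\Fp[\xi_{1},\xi_{2},\dots]\otimes\Lambda(\tau_{0},\tau_{1},\dots)$, where $\xi_{n}$ has degree $2(p^{n}-1)$ and reduced coproduct
\[
\rD\xi_{n}=\sum_{0<i<n}\xi_{n-i}^{p^{i}}\otimes\xi_{i}.
\]
For a sub-Hopf algebra $C\subseteq A$, let $c_{n}$ be the least $c\geq0$ with $\xi_{n}^{p^{c}}=0$ in $C^{\vee}$, or $\infty$ if there is none. These numbers, along with a record of which $\tau_{n}$ vanish, form the \emph{profile function} of $C$, and they determine $C$ \cite{AM}. The profile function is \emph{bounded} if $\sup_{n}c_{n}<\infty$. Define $D\subseteq A$ by
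\[
D^{\vee}=A^{\vee}/(\xi_{n}^{p^{n}}:n\geq1).
\]
Then $C\cap D$ is normal in $C$, so $C\modmod(C\cap D)$ acts on its cohomology, and classes restricted from $C$ are invariant.

\begin{definition}
A homomorphism of graded commutative $\Fp$-algebras is an \emph{$F$-isomorphism} if its kernel is a nil ideal and each element of its target has a $p^{a}$th power in the image, for some $a$.
\end{definition}

Let $\Stable(C^{\vee})$ be the homotopy category of cochain complexes of injective graded $C^{\vee}$-comodules \cite[Section 9.5]{HPS}, \cite{Pal01}. Its objects are called spectra. The smash product is the tensor product, the unit $S$ is an injective resolution of $\Fp$, and $\pi_{*}X=[S,X]_{*}$. A spectrum is \emph{finite} if it lies in the thick subcategory generated by the bigraded suspensions of $S$. For $B\subseteq C$, the ring spectrum $HB$ is an injective resolution of $C^{\vee}\Box_{B^{\vee}}\Fp$.

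\begin{definition}\label{defn-detect}
A family $\mathsf{S}$ of sub-Hopf algebras of $C$ \emph{detects nilpotence} in $\Stable(C^{\vee})$ if it has these three properties.
\begin{enumerate}
\item If $R$ is a ring spectrum and $\alpha\in\pi_{*}R$ has $HB_{*}\alpha=0$ for every $B\in\mathsf{S}$, then $\alpha$ is nilpotent.
\item A self-map $f$, of any degree, of a finite spectrum $Y$ is nilpotent exactly when $HB_{*}f$ is nilpotent for every $B\in\mathsf{S}$.
\item If $F$ is finite, $X$ is arbitrary, and $f\colon F\to X$ has $1_{HB}\wedge f=0$ for every $B\in\mathsf{S}$, then some smash power of $f$ is zero.
\end{enumerate}
\end{definition}

The following are the main theorems of \cite{Pal26}. In each of them, $C$ is an arbitrary sub-Hopf algebra of $A$.

\begin{maintheorem}\label{thm-D}
The family $\{C\cap D\}$ detects nilpotence in $\Stable(C^{\vee})$.
\end{maintheorem}

\begin{maintheorem}\label{thm-F}
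Restriction is an $F$-isomorphism
\[
\Ext_{C}^{*}(\Fp,\Fp)\to\Ext_{C\cap D}^{*}(\Fp,\Fp)^{C\modmod(C\cap D)}.
\]
\end{maintheorem}

\begin{maintheorem}\label{thm-bdd}
The family of sub-Hopf algebras of $C\cap D$ with bounded profile function detects nilpotence in $\Stable(C^{\vee})$.
\end{maintheorem}

The corresponding results at the prime $2$ are in \cite{Pal99,Pal01}. The odd primary proof in \cite{Pal26} starts from an unpublished theorem of Burklund, Levy, and Pstr\k{a}gowski, the nilpotence of a class $b_{nn}$, which is proved there only for $p=3$. It then passes from $A$ to $D$ through an auxiliary Hopf algebra, using the genericity of vanishing planes and the theorem that quasi-elementary subalgebras detect nilpotence over finite-dimensional Hopf algebras. Theorem~\ref{thm-bdd} takes a separate calculation with Bousfield classes. We replace these ingredients as follows.

\begin{itemize}
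\item To compare a Hopf algebra with its quotient by one primitive element, we count degrees in an explicit resolution. This takes the place of the genericity theorem.
\item To prove that $b_{nn}$ is nilpotent, we pull back a relation from a group of unitriangular matrices. The relation expresses the fact that a Jordan block of size $p+1$ has nonzero $p$th power. The matrix group has a grading in which the relation lies along the vanishing line, so it can be checked on the Lie algebra.
\item To prove Theorems~\ref{thm-D} and~\ref{thm-bdd} together, we take a minimal sub-Hopf algebra over which a given class is not nilpotent. Three coproducts then show that this algebra lies in $D$ and has bounded profile function.
\end{itemize}

Several of the tools are borrowed. The last step is the induction of Quillen and Venkov \cite{QV}, with Zorn's lemma in place of induction on the order of a group. The continuity needed for Zorn's lemma is the colimit argument of \cite[Section 5.3]{Pal01}. The three coproducts, and the relations obtained from them, are those of \cite[Lemma 2.5 and Theorem 5.4]{Pal26}, which build on work of Lin \cite{Lin} and of Miller and Wilkerson \cite{MW}. We have not seen the argument of Burklund, Levy, and Pstr\k{a}gowski, so we cannot compare it with ours. No result of \cite{Pal26}, and no detection theorem from elsewhere, is assumed below.

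Section~\ref{sec-prelim} fixes notation and proves three elementary lemmas. Section~\ref{sec-divide} treats the quotient by a primitive element, and Section~\ref{sec-bnn} treats $b_{nn}$. We prove Theorems~\ref{thm-D} and~\ref{thm-bdd} in Section~\ref{sec-minimal} and deduce Theorem~\ref{thm-F} in Section~\ref{sec-lift}.

\section{Preliminaries}\label{sec-prelim}

From now on we work with duals. Thus $\Gamma$ denotes a graded commutative Hopf algebra over a field $k$ of characteristic $p$, and $H^{*}(\Gamma;M)=\Ext_{\Gamma}^{*,*}(k,M)$ is computed in left comodules. For example, $H^{*}(C^{\vee})=\Ext_{C}^{*}(\Fp,\Fp)$. The symbol $\Ext_{\Gamma}^{a}(V,W)$ refers to classes of internal degree zero. Signs are governed by total degree, and a \emph{primitive} of $\Gamma$ always means a homogeneous primitive element of even degree.

We take $k=\Fp$ and $\Gamma$ connected of finite type, with one exception: in the proof of Lemma~\ref{lemma-lie}, $k$ is larger and $\Gamma$ is finite-dimensional and concentrated in degree zero. Subsections~\ref{subsec-res} and~\ref{subsec-qv}, and the definitions in Subsection~\ref{subsec-b}, apply in that case too.

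\subsection{Restriction and inflation}\label{subsec-res}

The facts in this subsection are standard; see \cite[Chapter 1]{Pal01}, \cite[Appendix A1]{Ravenel}, and \cite[I.6]{JantzenBook}.

Write $M^{\Gamma}$ for the set of elements $m$ of a comodule $M$ with coaction $1\otimes m$. For $X$ in $\Stable(\Gamma)$, the group $\pi_{*}X$ is the cohomology of the complex $X^{\Gamma}$. The functor $Y\mapsto S\otimes Y$ embeds the bounded below derived category of comodules in $\Stable(\Gamma)$, and we omit it from the notation.

If $\Gamma'$ is a quotient Hopf algebra of $\Gamma$, then injectives restrict to injectives, and restriction $\Stable(\Gamma)\to\Stable(\Gamma')$ preserves smash products. Its effect on $\pi_{*}$ is induced by $X^{\Gamma}\subseteq X^{\Gamma'}$. We say that a class in the kernel \emph{vanishes over $\Gamma'$}. For the quotient $C^{\vee}\to B^{\vee}$, this map on $\pi_{*}$ is the Hurewicz map $\pi_{*}X\to HB_{*}X$.

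Now let $K\subseteq\Gamma$ be a sub-Hopf algebra and let $\Gamma'=\Gamma\otimes_{K}k$. Regarding $K$-comodules as $\Gamma$-comodules is called \emph{inflation}. For a $\Gamma$-comodule $M$, the subspace $M^{\Gamma'}$ is a subcomodule inflated from $K$, and $H^{*}(\Gamma;K\otimes M)\cong H^{*}(\Gamma';M)$. Conjugation makes $H^{*}(\Gamma')$ a $\Gamma$-comodule algebra, inflated from $K$, and this structure is compatible with restriction when $K$ is enlarged. There is a multiplicative Cartan--Eilenberg spectral sequence
\[
H^{a}(K;H^{*}(\Gamma'))\Rightarrow H^{*}(\Gamma),
\]
in which the classes vanishing over $\Gamma'$ are those of positive filtration $a$.

\subsection{The classes $b(x)$ and Steenrod operations}\label{subsec-b}

A primitive $x\in\Gamma$ gives classes $h(x)\in H^{1,|x|}(\Gamma)$ and $b(x)\in H^{2,p|x|}(\Gamma)$, represented in the cobar complex by
\[
[x]\qquad\text{and}\qquad\sum_{0<i<p}\frac{1}{p}\binom{p}{i}\,[x^{i}|x^{p-i}].
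\]
If $K$ is $k[x]$ or $k[x]/(x^{p^{\ell}})$ with $x$ primitive, then
\begin{equation}\label{eqn-Ga}
H^{*}(K)=\bigotimes_{i\,:\,x^{p^{i}}\neq0}\Lambda\bigl(h(x^{p^{i}})\bigr)\otimes k\bigl[b(x^{p^{i}})\bigr].
\end{equation}

The cobar complex depends on the grading only through parity. Hence any parity-preserving Hopf algebra map $\varphi$, even one that changes degrees, induces a ring homomorphism on cohomology taking $b(x)$ to $b(\varphi x)$. Over $\Fp$ the $p$th power map is an example, so
\begin{equation}\label{eqn-frob}
b(x)^{M}=0\quad\text{implies}\quad b(x^{p})^{M}=0.
\end{equation}

For evenly graded $\Gamma$ over $\Fp$, there are natural additive operations $\PP^{i}\colon H^{s,t}\to H^{s+2i(p-1),pt}$ and $\beta\PP^{i}\colon H^{s,t}\to H^{s+2i(p-1)+1,pt}$, $i\geq0$, which satisfy the Cartan formulas \cite[Theorem 11.8 and Proposition 11.10]{May70}. (May writes $\widetilde{P}^{i}$ for this indexing.) After scaling the $\beta\PP^{i}$ by a common unit, we have
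\[
\PP^{0}h(x)=h(x^{p}),\qquad\beta\PP^{0}h(x)=b(x),\qquad\PP^{0}b(x)=b(x^{p}),\qquad\PP^{1}b(x)=b(x)^{p}.
\]
All other operations vanish on $h(x)$ and $b(x)$. For $\beta\PP^{0}b(x)$ this holds because $H^{3,p^{2}|x|}(\Fp[x])=0$, and for the rest it holds by instability. The next calculation is a familiar one; compare \cite[Proposition 4.1]{MW}.

\begin{lemma}\label{lemma-relation}
Let $x_{j},y_{j}\in\Gamma$ be finitely many primitives, and suppose that $\rD w=\sum_{j}x_{j}\otimes y_{j}$ for some $w$ of even degree. Then for all $d\geq1$,
\[
\sum_{j}b(x_{j})^{p^{d}}\,b(y_{j}^{p^{d}})=\sum_{j}b(x_{j}^{p^{d}})\,b(y_{j})^{p^{d}}.
\]
\end{lemma}

\begin{proof}
We may replace $\Gamma$ by the evenly graded sub-Hopf algebra generated by $w$, the $x_{j}$, and the $y_{j}$. The hypothesis gives $\sum h(x_{j})h(y_{j})=0$. Applying $\beta\PP^{0}$ gives $\sum b(x_{j})h(y_{j}^{p})=\sum h(x_{j}^{p})b(y_{j})$, and applying $\beta\PP^{1}$ to this gives the case $d=1$. The operation $\PP^{p^{d}}$ takes the relation for $d$ to the relation for $d+1$.
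\end{proof}

\subsection{Classes that vanish over a quotient}\label{subsec-qv}

Let $K\subseteq\Gamma$ be a sub-Hopf algebra, let $X$ be any object of $\Stable(\Gamma)$, and suppose that $f\in\pi_{*}X$ vanishes over $\Gamma'=\Gamma\otimes_{K}k$. After suspending $X$, we may assume that $f$ has bidegree $(0,0)$.

\begin{lemma}\label{lemma-factor}
There are a finite-dimensional $K$-comodule $V$ and a class $e\in\Ext_{K}^{1}(k,V)$ such that $f$ factors through the inflation of $e\colon k\to V[1]$.
\end{lemma}

\begin{proof}
Represent $f$ by a cocycle $f_{0}\in X^{\Gamma}$, which we may assume is nonzero, and write $f_{0}=dg$ with $g\in X^{\Gamma'}$. The subcomodule $W$ generated by $g$ is finite-dimensional and inflated from $K$, and $dW=kf_{0}$. So $f$ factors through the subcomplex $W\to kf_{0}$ of $X$. This is a complex of $K$-comodules quasi-isomorphic to $V[1]$, where $V=\ker(W\to kf_{0})$.
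\end{proof}

This gives the lemma of Quillen and Venkov \cite{QV} with arbitrary coefficients.

\begin{lemma}\label{lemma-qv}
If $K$ is generated by a nonzero primitive $x$ with $x^{p}=0$, then $f\wedge f$ is divisible by $b(x)$ in $\pi_{*}(X\wedge X)$.
\end{lemma}

\begin{proof}
The class $f\wedge f$ is an image of $e\otimes e\in H^{2}(K;V\otimes V)$. The cohomology of $K=k[x]/(x^{p})$ is periodic, and in particular multiplication by $b(x)$ maps $H^{0}(K;M)$ onto $H^{2}(K;M)$ for every $M$.
\end{proof}

\section{Dividing by a primitive element}\label{sec-divide}

In this section we prove the following theorem. It corresponds to the inductive step in \cite[Theorem 3.1]{Pal26} and \cite[Section 5.2]{Pal01}.

\begin{theorem}\label{thm-divide}
Let $x\in\Gamma$ be a nonzero primitive for which $b(x)$ is nilpotent, and let $\Gamma'=\Gamma/(x)$.
\begin{enumerate}
\item For any $X$ in $\Stable(\Gamma)$, a class $f\in\pi_{*}X$ that vanishes over $\Gamma'$ is smash-nilpotent.
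\item If $y\in H^{s,t}(\Gamma')$ is invariant and $s+t$ is even, then some $y^{p^{a}}$ is restricted from $H^{*}(\Gamma)$.
\end{enumerate}
\end{theorem}

Fix $M\geq1$ with $b(x)^{M}=0$. Let $K$ be the sub-Hopf algebra generated by $x$; it is $k[x]$ or $k[x]/(x^{p^{\ell}})$. Both parts of the theorem come from one estimate.

\begin{lemma}\label{lemma-inflate}
Let $j\geq1$. Let $V$ and $W$ be $K$-comodules with $|v|-|w|<p^{j}$ for all nonzero homogeneous $v\in V$ and $w\in W$. Then the inflation map $\Ext_{K}^{a}(V,W)\to\Ext_{\Gamma}^{a}(V,W)$ is zero for $a\geq2Mj$.
\end{lemma}

\begin{proof}
The index $i$ will range over the integers $i\geq0$ for which $x_{i}=x^{p^{i}}$ is nonzero. Let $L_{i}\subseteq K$ be the subcomodule spanned by $1,x_{i},\dots,x_{i}^{p-1}$. Multiplication is an isomorphism of comodules $\bigotimes_{i}L_{i}\cong K$. The derivative $\partial=d/dx_{i}$ is a comodule map on $L_{i}$, and
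\[
R_{i}=\bigl(L_{i}\xrightarrow{\ \partial\ }\Sigma^{|x_{i}|}L_{i}\xrightarrow{\partial^{p-1}}\Sigma^{p|x_{i}|}L_{i}\xrightarrow{\ \partial\ }\cdots\bigr)
\]
is a periodic resolution of $k$. Its periodicity class lies in $H^{2,p|x_{i}|}(K)$, which is spanned by $b(x_{i})$ by \eqref{eqn-Ga}. So the inclusion $R_{i}^{\geq2M}\to R_{i}$ represents a multiple of $b(x_{i})^{M}$, which is zero over $\Gamma$ by \eqref{eqn-frob}. Therefore the projection $R_{i}\to Z_{i}=R_{i}/R_{i}^{\geq2M}$ is a split monomorphism in the derived category of $\Gamma$. The same is then true of the tensor product
\[
R'=\bigotimes_{i<j}R_{i}\longrightarrow Z=\bigotimes_{i<j}Z_{i}.
\]
Note that $Z$ is zero in cohomological degrees $\geq2Mj$.

Let $R=\bigotimes_{i}R_{i}$, the union of the finite tensor products along the maps $k\to R_{i}$. It resolves $k$ by sums of suspensions of $K$, so $R\otimes W$ is an injective resolution of $W$ over $K$. A class in $\Ext_{K}^{a}(V,W)$ is thus represented by a chain map $V[-a]\to R\otimes W$. Since $R/R'$ lies in internal degrees $\geq p^{j}$, this map lands in the subcomplex $R'\otimes W$, which also resolves $W$. Its composite with $R'\otimes W\to Z\otimes W$ is zero because $Z^{a}=0$. The latter map is a split monomorphism over $\Gamma$, so the class inflates to zero.
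\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-divide}]
(a) Take $e$ and $V$ from Lemma~\ref{lemma-factor}, and choose $c\geq0$ so that $V$ is zero below degree $-c$. Choose $j\geq1$ with $2Mjc<p^{j}$, and put $N=2Mj$. By Lemma~\ref{lemma-inflate}, the class $e^{\otimes N}\in\Ext_{K}^{N}(k,V^{\otimes N})$ inflates to zero. Hence $f^{\wedge N}=0$.

(b) Let $E$ be the Amitsur complex of $K$. Thus $E^{a}=K^{\otimes(a+1)}$ with the diagonal coaction, the differential is the alternating sum of the maps that insert $1$, and the product concatenates two tensors and multiplies the adjacent factors. This is a resolution of $k$ by a differential graded comodule algebra. As a model for $S$ we use the Amitsur complex of $\Gamma$. Put
\[
F^{a}=(S\otimes E^{\geq a})^{\Gamma}.
\]
Then $F^{0}$ is a differential graded algebra with $F^{a}F^{a'}\subseteq F^{a+a'}$, and $H^{*}(F^{0})\to H^{*}(F^{0}/F^{1})$ is the restriction map $H^{*}(\Gamma)\to H^{*}(\Gamma;K)=H^{*}(\Gamma')$. For $r\geq1$, an \emph{$r$-lift} of $y$ is a homogeneous $w\in F^{0}$ that represents $y$ modulo $F^{1}$ and has $dw\in F^{r}$.

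We claim that if $y$ has an $r$-lift $w$, and $q>r$ is a power of $p$, then $y^{q}$ has a $2r$-lift. We use a commutator identity, in the manner of \cite[Section 3]{HS}. Let $\lambda$ and $\rho$ be left and right multiplication by $w$. Since $w$ is even and $dw\in F^{r}$, they are commuting chain endomorphisms of the filtered complex $F^{r}/F^{2r}$. The cohomology of a layer $F^{a}/F^{a+1}$ is a shift of the graded commutative ring $H^{*}(\Gamma;K^{\otimes(a+1)})$. On it, $\lambda$ and $\rho$ multiply by the images of $y$ under the inclusions of the first and last copies of $K$. These images are equal, because invariance of $y$ means that its two images in $H^{*}(\Gamma;K\otimes K)$ agree. So $\lambda-\rho$ is zero on the cohomology of each of the $r$ layers, and $(\lambda-\rho)^{r}=0$ on $H^{*}(F^{r}/F^{2r})$. In characteristic $p$ we have
\[
d(w^{q})=\sum_{i=0}^{q-1}\lambda^{i}\rho^{q-1-i}(dw)=(\lambda-\rho)^{q-1}(dw).
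\]
Hence $d(w^{q})\equiv du$ modulo $F^{2r}$ for some $u\in F^{r}$, and $w^{q}-u$ is a $2r$-lift of $y^{q}$. This proves the claim.

Start with a $1$-lift of $y$ and apply the claim successively with $q=p,p^{2},\dots,p^{m}$. We obtain an $r$-lift $w$ of $y^{Q}$, where $r=2^{m}$ and $Q=p^{m(m+1)/2}$. Take $m$ so large that
\[
Qt<p^{m^{2}}\qquad\text{and}\qquad r-1\geq2Mm^{2}.
\]
The obstruction to lifting $y^{Q}$ to $H^{*}(F^{0})$ is the image of $[dw]$ under $H^{*}(F^{r})\to H^{*}(F^{1})$. Let $V_{a}$ be the comodule of cocycles in $E^{a}$, so that $E^{\geq a}\simeq V_{a}[-a]$. Then the map in question is induced by the inflation of a class in $\Ext_{K}^{r-1}(V_{r},V_{1})$. The class $[dw]\in H^{*}(\Gamma;V_{r})$ has internal degree $Qt$, so, as the cobar complex shows, it comes from the subcomodule $V\subseteq V_{r}$ of elements of degree at most $Qt$. By Lemma~\ref{lemma-inflate} with $j=m^{2}$, inflation is zero on $\Ext_{K}^{r-1}(V,V_{1})$. So the obstruction vanishes.
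\end{proof}

\section{Nilpotence of $b_{nn}$ at every odd prime}\label{sec-bnn}

Fix $n\geq1$, and let $P_{\geq n}^{\vee}$ be the Hopf algebra $\Fp[\xi_{1},\xi_{2},\dots]/(\xi_{1},\dots,\xi_{n-1})$. The next statement is due to Burklund, Levy, and Pstr\k{a}gowski, as reported in \cite[Theorem 4.1]{Pal26}.

\begin{theorem}\label{thm-bnn}
The class $b_{nn}=b(\xi_{n}^{p^{n}})$ is nilpotent in $H^{*}(P_{\geq n}^{\vee})$.
\end{theorem}

Consider the group of lower unitriangular matrices, with rows and columns indexed by $0,\dots,pn$, whose $(i,j)$ entry is zero for $0<i-j<n$. Its coordinate ring is
\[
\OO=\Fp[x_{ij}:0\leq j,\ j+n\leq i\leq pn],\qquad\rD x_{ij}=\sum_{l=j+n}^{i-n}x_{il}\otimes x_{lj},
\]
and we grade it by $|x_{ij}|=2(i-j)$. The elements $y_{i}=x_{(i+1)n,in}$, for $0\leq i<p$, are primitives of degree $2n$. Put
\[
z=b(y_{0})\,b(y_{1})\cdots b(y_{p-1})\in H^{2p,\,2p^{2}n}(\OO).
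\]

Let $\OO'=\OO/(x_{ij}^{p})$. Let $\mathfrak{u}$ be the restricted Lie algebra of matrices whose $(i,j)$ entry is zero unless $i-j\geq n$; its restriction map is the $p$th power of matrices. Then $\OO'$ is dual to the restricted enveloping algebra $u(\mathfrak{u})$, and over any extension field its quotient Hopf algebras are the duals of the algebras $u(\mathfrak{h})$ for restricted Lie subalgebras $\mathfrak{h}$. This is the usual equivalence between group schemes of height one and restricted Lie algebras \cite[II, \S7]{DG}.

\begin{lemma}\label{lemma-lie}
The image of $z$ in $H^{*}(\OO')$ is nilpotent.
\end{lemma}

This also follows from the known description of the cohomology variety of a restricted Lie algebra; see \cite{Jantzen} and \cite[5.1]{SFB1}. We give a direct proof, using the kind of induction found in \cite{SFB2} and \cite{BIKP}.

\begin{proof}
Extend scalars to an uncountable algebraically closed field $k$, and forget the internal grading. If $z$ is not nilpotent, choose a quotient $\Gamma=u(\mathfrak{h})^{\vee}$ of least dimension over which it is not nilpotent. The nonzero commutative algebra $H^{\mathrm{even}}(\Gamma)[z^{-1}]$ has countable dimension, so its quotient by a maximal ideal is $k$. This gives a $k$-algebra map $\phi\colon H^{\mathrm{even}}(\Gamma)\to k$ with $\phi(z)\neq0$.

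Let $x$ be a nonzero primitive of $\Gamma$. Then $x^{p}=0$, and by minimality a power of $z$ vanishes over $\Gamma/(x)$. By Lemma~\ref{lemma-qv}, $b(x)$ divides a power of $z$, so $\phi(b(x))\neq0$. Now $b(cx)=c^{p}b(x)$ for $c\in k$. Also $b(x+x')=b(x)+b(x')$, since the representing cocycles differ, up to sign, by the coboundary of $\sum_{0<i<p}\frac{1}{p}\binom{p}{i}x^{i}(x')^{p-i}$. Thus $\phi\circ b$ is an injective Frobenius-semilinear map from the space of primitives to $k$, and this space has dimension at most one. Each $y_{i}$ is nonzero in $\Gamma$ because $z\neq0$, so the dimension is exactly one.

The space of primitives is dual to $I/I^{2}$, where $I$ is the augmentation ideal of $u(\mathfrak{h})$. Choose $\nu\in\mathfrak{h}$ spanning $I/I^{2}$; then $y_{i}(\nu)\neq0$ for all $i$. The ideal $I$ is nilpotent, since $u(\mathfrak{u})$ is a finite-dimensional connected graded algebra. So $u(\mathfrak{h})=k[\nu]/(\nu^{m})$ for some $m$. The $(pn,0)$ entry of the matrix $\nu^{p}$ is
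\[
y_{0}(\nu)\,y_{1}(\nu)\cdots y_{p-1}(\nu)\neq0,
\]
and therefore $m>p$. Let $\gamma_{i}$ be the basis of $\Gamma$ dual to the $\nu^{i}$. As $\nu$ is primitive, $\gamma_{i}=\gamma_{1}^{i}/i!$ for $i<p$. So $\rD\gamma_{p}=\sum_{0<i<p}\gamma_{i}\otimes\gamma_{p-i}$ is a nonzero multiple of the cocycle defining $b(\gamma_{1})$. Thus $b(\gamma_{1})=0$, which contradicts $\phi(b(\gamma_{1}))\neq0$.
\end{proof}

We pass from $\OO'$ to $\OO$ by comparing slopes of vanishing lines, a standard device for the Steenrod algebra; see \cite{MW,HS}.

\begin{lemma}\label{lemma-matrix}
The class $z$ is nilpotent in $H^{*}(\OO)$.
\end{lemma}

\begin{proof}
Define the \emph{weight} of a class in bidegree $(s,t)$ to be $t-pns$. All powers of $z$ have weight zero.

The Poincar\'e--Birkhoff--Witt filtration of $u(\mathfrak{u})$ has as its associated graded algebra the polynomial algebra on $\mathfrak{u}$ truncated at height $p$. The resulting spectral sequence \cite{May66} shows that $H^{*}(\OO')$ is, as a bigraded vector space, a subquotient of $\Lambda(h_{ij})\otimes\Fp[b_{ij}]$, where $h_{ij}$ has bidegree $(1,2(i-j))$ and $b_{ij}$ has bidegree $(2,2p(i-j))$. Each $b_{ij}$ has weight $\geq0$, and there are finitely many $h_{ij}$. So the weights in $H^{*}(\OO')$ are bounded below, say by $-c$.

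Now use the Cartan--Eilenberg spectral sequence for $K=\Fp[x_{ij}^{p}]\subseteq\OO$. The augmentation ideal $\overline{K}$ begins in degree $2pn$, so each factor $\overline{K}$ in the cobar complex $\overline{K}^{\otimes a}\otimes H^{*}(\OO')$ adds at least $pn$ to the weight. Hence $H^{a}(K;H^{*}(\OO'))$ lies in weights $\geq apn-c$, and a class of $H^{*}(\OO)$ with weight zero and filtration greater than $c/(pn)$ is zero. By Lemma~\ref{lemma-lie}, some $z^{m}$ has positive filtration. Then $z^{mN}$ has filtration at least $N$, and so it is zero for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bnn}]
Comparing coproducts shows that $x_{ij}\mapsto\xi_{i-j}^{p^{j}}$ defines a Hopf algebra map $\OO\to P_{\geq n}^{\vee}$, which preserves parity although not degree. It takes $y_{i}$ to $\xi_{n}^{p^{in}}$. Write $v_{i}=b(\xi_{n}^{p^{in}})$, so that $v_{1}=b_{nn}$. By Lemma~\ref{lemma-matrix}, the product $v_{0}v_{1}\cdots v_{p-1}$ is nilpotent.

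In $P_{\geq n}^{\vee}$ we have $\rD\xi_{2n}=\xi_{n}^{p^{n}}\otimes\xi_{n}$. Lemma~\ref{lemma-relation} with $d=in$ gives
\[
v_{1}^{p^{in}}v_{i}=v_{i+1}v_{0}^{p^{in}}\qquad(i\geq1).
\]
By induction on $i$, inverting $v_{1}$ makes $v_{0}$ and every $v_{i}$ a unit. Thus $H^{*}(P_{\geq n}^{\vee})[v_{1}^{-1}]$ contains a nilpotent unit and is the zero ring. So $v_{1}$ is nilpotent.
\end{proof}

\section{Restricting to a minimal sub-Hopf algebra}\label{sec-minimal}

Fix $C\subseteq A$. Both detection theorems follow from the next statement.

\begin{theorem}\label{thm-detect}
Let $X$ be an object of $\Stable(C^{\vee})$ and let $f\in\pi_{*}X$. Suppose that for each $B\subseteq C\cap D$ with bounded profile function, some power of $f$ vanishes over $B^{\vee}$. Then some power of $f$ is zero. This holds for smash powers, and it also holds for powers in the ring $\pi_{*}X$ when $X$ is an associative ring spectrum.
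\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm-D} and~\ref{thm-bdd}]
Let $\mathsf{S}$ be either of the two families. Each $B$ in Theorem~\ref{thm-detect} is contained in a member of $\mathsf{S}$, so it is enough to check the hypothesis of that theorem for $B\in\mathsf{S}$. Write $F^{*}$ for the dual of a finite spectrum $F$.

In Definition~\ref{defn-detect}(a), the class $\alpha$ vanishes over each $B^{\vee}$. So it is smash-nilpotent, and hence nilpotent. In (c), the adjoint of $f$ in $\pi_{*}(F^{*}\wedge X)$ vanishes over each $B^{\vee}$. So it is smash-nilpotent, and hence so is $f$.

In (b), suppose that $HB_{*}f$ is nilpotent, and work in $\Stable(B^{\vee})$. The spectra $Z$ for which $f$ acts nilpotently on $[Z,Y]_{*}$ form a thick subcategory. It contains all suspensions of $S$, so it contains $Y$, and $f$ is nilpotent over $B^{\vee}$. Now apply the ring form of Theorem~\ref{thm-detect} to $f\in\pi_{*}(Y^{*}\wedge Y)$. The other implication in (b) is clear.
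\end{proof}

To prove Theorem~\ref{thm-detect}, we need to recognize the algebras $B$ that occur in it. Steps 3 and 4 below adapt the calculations of \cite[Lemma 2.5 and Theorem 5.4]{Pal26}.

\begin{proposition}\label{prop-profile}
Suppose that $B\subseteq A$ has the following two properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\in B^{\vee}$ is a nonzero primitive, then $b(x)$ is not nilpotent.
\item If $x,y\in B^{\vee}$ are nonzero primitives with $x^{p}=y^{p}=0$, then $b(x)b(y)$ is not nilpotent.
\end{enumerate}
Then $B$ is contained in $D$ and has bounded profile function.
\end{proposition}

\begin{proof}
All calculations take place in $B^{\vee}$. Let $(c_{1},c_{2},\dots)$ be the polynomial part of the profile function of $B$.

\emph{Step 1: each $c_{n}$ is finite.} Otherwise take the least $n$ with $c_{n}=\infty$, and an integer $c\geq0$ with $c\geq c_{i}$ for all $i<n$. Then $\xi_{i}\mapsto\xi_{i}^{p^{c}}$ defines a Hopf algebra map $P_{\geq n}^{\vee}\to B^{\vee}$. It takes $\xi_{n}^{p^{n}}$ to a nonzero primitive $x$, and $b(x)$ is nilpotent by Theorem~\ref{thm-bnn}. This contradicts (i).

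\emph{Step 2: if $x$ and $y$ are nonzero nilpotent primitives and $\rD w=x\otimes y$, then $x$ and $y$ have the same height.} Let $x^{p^{a}}$ and $y^{p^{a'}}$ be their last nonzero iterated $p$th powers; the assertion is that $a=a'$. Suppose that $a>a'$. After raising $x$, $y$, and $w$ to the power $p^{a'}$, we may assume that $a'=0$. Lemma~\ref{lemma-relation} with $d=a$ then gives $b(x^{p^{a}})\,b(y)^{p^{a}}=0$, contrary to (ii). The case $a<a'$ is symmetric.

If every $c_{n}$ is zero, there is nothing more to prove. So let $t$ be the least index with $\xi_{t}\neq0$.

\emph{Step 3: $c_{n}\leq2t$ for all $n$.} The element $\xi_{t}$ is primitive and
\[
\rD\xi_{2t}=\xi_{t}^{p^{t}}\otimes\xi_{t}.
\]
By Steps 1 and 2, this forces $\xi_{t}^{p^{t}}=0$. So $s=c_{t}-1$ satisfies $s+t+1\leq2t$, and it suffices to show that $\xi_{n}^{p^{s+t+1}}=0$ for all $n$. Take the least $n$ for which this fails. By minimality of $n$, every left-hand factor in $\rD\xi_{n}^{p^{s+t}}$ is zero, so $\xi_{n}^{p^{s+t}}$ is primitive. Also
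\[
\rD\xi_{n+t}^{p^{s}}=\sum_{0<i<n+t}\xi_{n+t-i}^{p^{s+i}}\otimes\xi_{i}^{p^{s}}=\xi_{n}^{p^{s+t}}\otimes\xi_{t}^{p^{s}},
\]
since the terms with $i<t$ vanish by the choice of $t$, and those with $i>t$ by the choice of $n$. In the surviving term, the right-hand factor is nonzero with $p$th power zero, while the left-hand factor has nonzero $p$th power. This contradicts Step 2.

\emph{Step 4: $c_{n}\leq n$ for all $n$.} Otherwise take the least $n$ with $\xi_{n}^{p^{n}}\neq0$. Then $t\leq n<2t$ by Step 3, and
\[
\rD\xi_{2n}=\sum_{j=t}^{n}x_{j}\otimes y_{j},\qquad x_{j}=\xi_{2n-j}^{p^{j}},\quad y_{j}=\xi_{j}.
\]
Indeed, the terms with $j<t$ vanish by the choice of $t$, and those with $j>n$ vanish by the choice of $n$, because $2n-j<n<j$. Each $y_{j}$ is primitive, since $j<2t$. Each $x_{j}$ is primitive too: a term $\xi_{2n-j-i}^{p^{i+j}}\otimes\xi_{i}^{p^{j}}$ of $\rD x_{j}$ is zero if $i<t$, and it is zero by Step 3 if $i\geq t$.

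Apply Lemma~\ref{lemma-relation} with $d=n$. We have $x_{j}^{p^{n}}=0$ for all $j$ by Step 3, and $y_{j}^{p^{n}}=0$ for $j<n$ by the choice of $n$. The relation therefore reduces to $b(\xi_{n}^{p^{n}})^{p^{n}+1}=0$, which contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-detect}]
Suppose that no power of $f$ is zero. Consider the graded Hopf ideals $J\subseteq C^{\vee}$ such that no power of $f$ vanishes over $C^{\vee}/J$. The zero ideal is one of them.

The union $J$ of a nonempty chain of such ideals is another. For if a power of $f$ vanished over $C^{\vee}/J$, then a cocycle representing it would equal $dg$, where the coaction on $g$ is $1\otimes g$ modulo $J$. The coaction on $g$ is a finite sum, so the same would hold modulo some member of the chain.

By Zorn's lemma there is a maximal such ideal $J$. Write $C^{\vee}/J=B^{\vee}$, and work in $\Stable(B^{\vee})$. No power of $f$ is zero there, and hence no power of $f$ is smash-nilpotent. But for each nonzero primitive $x\in B^{\vee}$, some power $f^{N}$ vanishes over $B^{\vee}/(x)$, by maximality. Theorem~\ref{thm-divide}(a) now shows that $b(x)$ is not nilpotent. If $x$ and $y$ are nonzero primitives with $x^{p}=y^{p}=0$, then Lemma~\ref{lemma-qv} shows that $b(x)b(y)$ divides $(f^{N})^{\wedge4}$ for large $N$, so $b(x)b(y)$ is not nilpotent either.

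By Proposition~\ref{prop-profile}, $B$ lies in $C\cap D$ and has bounded profile function. This contradicts the hypothesis on $f$.
\end{proof}

\section{Lifting invariant classes}\label{sec-lift}

It remains to prove Theorem~\ref{thm-F}. The nilpotence required by Theorem~\ref{thm-divide}(b) is now supplied by Theorem~\ref{thm-D}.

\begin{proof}[Proof of Theorem~\ref{thm-F}]
For $1\leq n\leq\infty$, put
\[
\Gamma_{n}=C^{\vee}/(\xi_{i}^{p^{i}}:i<n),
\]
so that $\Gamma_{1}=C^{\vee}$ and $\Gamma_{\infty}=(C\cap D)^{\vee}$. The coproduct formula shows that the elements $\xi_{i}^{p^{i}}$ with $i<n$ generate a sub-Hopf algebra of $C^{\vee}$. So the algebras $H^{*}(\Gamma_{n})$ carry compatible coactions $\psi$ of $C^{\vee}$. The target of the map in Theorem~\ref{thm-F} consists of the classes $y\in H^{*}(\Gamma_{\infty})$ with $\psi(y)=1\otimes y$.

Let $J_{n}$ be the kernel of $H^{*}(\Gamma_{n})\to H^{*}(\Gamma_{\infty})$. The sub-Hopf algebra of $A$ dual to $\Gamma_{n}$ meets $D$ in $C\cap D$, so $J_{n}$ is a nil ideal by Theorem~\ref{thm-D}. The case $n=1$ is the required statement about the kernel.

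Now let $y\in H^{*}(\Gamma_{\infty})$ be invariant. The $p$th power map is additive and kills classes of odd total degree, so we may assume that $y$ is homogeneous of even total degree. We show by downward induction on $n$ that some $y^{p^{a}}$ lifts to $H^{*}(\Gamma_{n})$. For large $n$ the class $y$ itself lifts, because $\Gamma_{n}\to\Gamma_{\infty}$ is an isomorphism through the internal degree of $y$.

Suppose that $w\in H^{*}(\Gamma_{n+1})$ is a homogeneous lift of $y^{p^{a}}$. Then $\psi(w)-1\otimes w$ lies in $C^{\vee}\otimes J_{n+1}$, so it is nilpotent. For a large power $q$ of $p$ we therefore have
\[
\psi(w^{q})-1\otimes w^{q}=(\psi(w)-1\otimes w)^{q}=0,
\]
and $w^{q}$ is invariant. The element $x=\xi_{n}^{p^{n}}$ is primitive in $\Gamma_{n}$, and $\Gamma_{n+1}=\Gamma_{n}/(x)$. If $x=0$ there is nothing to do. Otherwise, $b(x)$ lies in $J_{n}$ and so is nilpotent, and Theorem~\ref{thm-divide}(b) lifts an iterated $p$th power of $w^{q}$ to $H^{*}(\Gamma_{n})$. This completes the induction, and the case $n=1$ proves the theorem.
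\end{proof}

\end{document}
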